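\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\frakg}{\mathfrak g}
\newcommand{\frakh}{\mathfrak h}
\newcommand{\frakt}{\mathfrak t}
\newcommand{\fraksl}{\mathfrak{sl}}
\newcommand{\frakgl}{\mathfrak{gl}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\lam}{\lambda}
\newcommand{\varep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\Heis}{\mathscr{H}}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lem}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On matrix units and simply laced Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

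\begin{abstract}
Romano attaches a graded semisimple Lie algebra to a simply laced root lattice, an elliptic automorphism, a central extension of its coinvariants, and a compatible pairing. We prove her theorem without computing a single nonzero double bracket. Unless one of three roots is orthogonal to the other two, they are edges of a regular simplex. Such a simplex supplies matrix units, so the Jacobi identity is inherited from $\fraksl_n$ with $n \leq 4$. We also give a short proof of her theorem on representations of the fixed-point subalgebra.
\end{abstract}

{
\renewcommand{\thefootnote}{}
\footnotetext{MSC: Primary 17B20; Secondary 17B22, 17B40}
\footnotetext{Keywords: Root lattices, twisted group algebras, Jacobi identity}
}

\tableofcontents

\section{Introduction}

A simply laced Lie algebra can be written down from a central extension of its root lattice. This idea goes back to Tits \cite{Tits} and Frenkel--Kac \cite{FK}, and it has found a use in arithmetic statistics, where the extensions come from theta groups of Jacobians (\cite{Thorne}, \cite{RT}). Romano \cite{Romano}, building on \cite{Lepowsky} and \cite{Lurie}, gave a general version suited to these applications. The purpose of this paper is to give a simpler proof that her construction works.

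Here is the setting. Take a simply laced root lattice $\Lambda$ with an elliptic automorphism $w$ of order $d$, and a primitive $d$th root of unity $\zeta$ in a field $k$ of characteristic zero. From a central extension
\begin{equation}\label{eqn-ext}
1 \to \la \zeta \ra \to \Heis \to \Lambda_w \to 1
\end{equation}
of $\Lambda_w = \Lambda/(1-w)\Lambda$ and a compatible pairing $\varep: \Lambda \times \Lambda \to k^\times$, Romano defines a vector space $\frakh$ with an explicit bracket. Her main result \cite[Theorem 2.2 and Proposition 2.4]{Romano} is that $\frakh$ is a semisimple Lie algebra with root lattice $\Lambda$, on which $w$ lifts to an automorphism $\wt w$ of order $d$. For a particular choice of pairings, she then shows that representations of $\Heis$ give representations of $\frakg = \frakh^{\wt w}$ \cite[Theorem 4.4]{Romano}. We prove all of these statements.

The difficulty lies in the Jacobi identity. In \cite{Romano}, triples of roots are sorted by their sum and their inner products, and in each case the double brackets are expanded and cancelled using identities for $\varep$ and the commutator pairing. The standard proofs for double covers of $\Lambda$ are direct verifications of the same kind: see \cite[Theorem 6.2.1]{FLM}, \cite[\S 7.8]{Kac}, \cite[\S 10.2]{Springer}, \cite[\S 3.1]{Lurie}, and the recent discussion in \cite[\S 3]{Geck26}. One can instead obtain a Lie algebra from operators, either vertex operators (\cite{FK}, \cite{Lepowsky}) or matrices modelled on the adjoint representation \cite{Geck17}. One must then compute their commutators and identify the algebra they generate.

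Our proof rests on two observations. First, the root spaces of $\frakh$ lie in an associative $\Lambda$-graded algebra whose nonzero homogeneous elements are invertible. Suppose that the pairwise differences of $v_1, \dots, v_n \in \Lambda$ are roots, and that $u_i \neq 0$ has degree $v_i$. Then the cancellation
\begin{equation*}
(u_iu_j^{-1})(u_ju_q^{-1}) = u_iu_q^{-1}
\end{equation*}
shows that the elements $u_iu_j^{-1}$ have the same brackets as the matrix units $E_{ij}$ of $\fraksl_n$. Second, any three roots occur among the differences of such a set of points, unless one of them is orthogonal to the other two. Hence each instance of the Jacobi identity for root vectors either has all its terms zero or follows from the identity for matrices. No structure constant is computed, and the compatibility of $\varep$ with $\Heis$ is needed only to see that the bracket is alternating. We use no simple roots, no classification, and no existence theorem for Lie algebras.

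Some ingredients are familiar. The associative algebra is a twisted group algebra of $\Lambda$, as in \cite{FK} and \cite{FLM}. The idea of reducing an existence theorem to small rank goes back to Witt \cite{Witt}, and computing inside subsystems of type $A_3$ is common in work on simply laced Steinberg groups (see, e.g., \cite{Sinchuk}). What I have not seen elsewhere is the use of the elements $u_iu_j^{-1}$ in place of a verification of the Jacobi identity. The treatment of representations is a streamlining of Romano's argument, which in turn draws on \cite[\S 4]{Lepowsky}.

\subsection{Structure of the paper}

Section \ref{section-main} proves the main result. We recall the input in Section \ref{section-input}, describe the bracket and state the theorem in Section \ref{section-bracket}, prove it in Section \ref{section-simplices}, and lift $w$ in Section \ref{section-lift}. Section \ref{section-pairings} derives an identity for Lepowsky's pairings from a partial fraction expansion, and Section \ref{section-reps} applies it to representations of $\frakg$. The proofs do not rely on any result of the works cited above.

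\subsection{Conventions and notation}

Throughout, $\Lambda$ is a free abelian group of finite rank with a positive-definite symmetric bilinear form $(\cdot, \cdot): \Lambda \times \Lambda \to \ZZ$, and it is generated by its set of roots $\Phi = \{\al \in \Lambda \mid (\al, \al) = 2\}$. For roots $\al$ and $\be$, expanding $(\al \pm \be, \al \pm \be)$ gives the only facts about roots that we need:
\begin{equation}\label{eqn-roots}
\al + \be \in \Phi \iff (\al, \be) = -1, \qquad
\al - \be \in \Phi \cup \{0\} \iff (\al, \be) > 0.
\end{equation}
We put $\frakt = \Hom(\Lambda, k)$ and $\lam^\vee = (\lam, \cdot) \in \frakt$. The map $\lam \mapsto \lam^\vee$ identifies $\Lambda \otimes k$ with $\frakt$. A pairing into $k^\times$ is called bilinear if it is a homomorphism in each variable.

\section{The graded Lie algebra}\label{section-main}

\subsection{Input data}\label{section-input}

Fix an automorphism $w$ of the lattice $\Lambda$ that has order $d$ and is elliptic, meaning that $\Lambda_w$ is finite. Fix also a central extension (\ref{eqn-ext}). Its pullback $\wt\Lambda = \Lambda \times_{\Lambda_w} \Heis$ is a central extension of $\Lambda$ by $\la \zeta \ra$. We denote elements of $\wt\Lambda$ by $\wt\al, \wt\be, \dots$ and their images in $\Lambda$ by $\al, \be, \dots$. The commutator pairing is defined by $\wt\al\wt\be = \la \al, \be \ra \wt\be\wt\al$. It is bilinear and alternating, and it factors through $\Lambda_w \times \Lambda_w$.

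Following \cite{Romano}, we call $(\Lambda, w, \Heis, \varep)$ an \textit{input datum} when $\varep: \Lambda \times \Lambda \to k^\times$ is bilinear and
\begin{enumerate}
\item[(I1)] $\varep(\al, \be) = -\la \be, \al \ra\, \varep(\be, \al)$ for all roots $\al, \be$ with $(\al, \be) = -1$;
\item[(I2)] $\varep(w\al, w\be) = \varep(\al, \be)$ for all $\al, \be \in \Lambda$.
\end{enumerate}
We fix an input datum for the rest of this section.

\subsection{The bracket}\label{section-bracket}

Let $A$ be the $k$-vector space with generators $X_{\wt\al}$, for $\wt\al \in \wt\Lambda$, and relations $X_{\zeta\wt\al} = \zeta X_{\wt\al}$. It is a direct sum of lines $A_\al = kX_{\wt\al}$, one for each $\al \in \Lambda$. Give it the product
\begin{equation*}
X_{\wt\al}X_{\wt\be} = \varep(\al, \be)X_{\wt\al\wt\be},
\end{equation*}
which is associative because $\varep$ is bilinear. Then $A$ is a $\Lambda$-graded algebra with $A_0 = k$, and $X_{\wt\al}$ is invertible, with inverse $\varep(\al, \al)X_{\wt\al^{-1}}$.

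Put $\frakh = \frakt \oplus \bigoplus_{\al \in \Phi} A_\al$. For $h, h' \in \frakt$ and root vectors $x \in A_\al$, $y \in A_\be$, set $[h, h'] = 0$, $[h, x] = -[x, h] = h(\al)x$, and
\begin{equation*}
[x, y] =
\begin{cases}
(xy)\,\al^\vee & \text{if } \al + \be = 0,\\
xy & \text{if } \al + \be \in \Phi,\\
0 & \text{otherwise, that is, if } (\al, \be) \geq 0.
\end{cases}
\end{equation*}
For $x = X_{\wt\al}$ and $y = X_{\wt\be}$, the first two lines read $\varep(\al, \be)\wt\al\wt\be\,\al^\vee$ and $\varep(\al, \be)X_{\wt\al\wt\be}$. So this is exactly the bilinear bracket of \cite[Section 2.2]{Romano}.

\begin{theorem}[{\cite[Theorem 2.2]{Romano}}]\label{thm-main}
This bracket makes $\frakh$ a semisimple Lie algebra over $k$. The subspace $\frakt$ is a split Cartan subalgebra, with root system $\Phi$ and root lattice $\Lambda$.
\end{theorem}

We note at once that the bracket is alternating. If $\al + \be = 0$ and $x \neq 0$, then $y$ is a multiple of $x^{-1}$, so $xy = yx$, while $\be^\vee = -\al^\vee$. If $\al + \be \in \Phi$, then (I1) says precisely that $xy = -yx$.

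\subsection{Simplices and matrix units}\label{section-simplices}

Call a finite subset of $\Lambda$ a \textit{simplex} if the difference of any two distinct elements is a root. Call these roots its \textit{edges}. The proof of Theorem \ref{thm-main} uses two lemmas.

\begin{Lem}\label{lem-matrix}
Given a simplex with $n$ elements, there is a bracket-preserving linear map $\fraksl_n(k) \to \frakh$ whose image contains $A_\al$ for every edge $\al$.
\end{Lem}

\textit{Proof}. Let $v_1, \dots, v_n$ be the elements, and choose nonzero $u_i \in A_{v_i}$. Let $f$ be the restriction to $\fraksl_n(k)$ of the linear map given on matrix units by
\begin{equation*}
E_{ii} \mapsto v_i^\vee, \qquad E_{ij} \mapsto u_iu_j^{-1} \quad (i \neq j).
\end{equation*}
For $i \neq j$, the element $f(E_{ij})$ spans $A_{v_i - v_j}$. Since $(v_i - v_j, v_i - v_j) = 2 - 2\delta_{ij}$, polarization gives
\begin{equation}\label{eqn-gram}
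(v_i - v_j, v_p - v_q) = \delta_{ip} + \delta_{jq} - \delta_{iq} - \delta_{jp}.
\end{equation}
Let $i \neq j$ and $p \neq q$. The number (\ref{eqn-gram}) is the eigenvalue of $\mathrm{ad}(E_{ii} - E_{jj})$ on $E_{pq}$, so $f$ preserves brackets with diagonal matrices. If $i \neq q$ and $j \neq p$, it is nonnegative, so $[f(E_{ij}), f(E_{pq})]$ vanishes, as does $[E_{ij}, E_{pq}]$. Both brackets being alternating, the only relations left are
\begin{equation*}
[E_{ij}, E_{jq}] = E_{iq} \quad (q \neq i, j), \qquad [E_{ij}, E_{ji}] = E_{ii} - E_{jj}.
\end{equation*}
These are preserved because $(u_iu_j^{-1})(u_ju_q^{-1}) = u_iu_q^{-1}$, which is $1$ when $q = i$. \qed

\begin{Lem}\label{lem-simplex}
If $\al, \be, \gamma$ are roots with $(\al, \be) \neq 0$ and $(\be, \gamma) \neq 0$, then all three are edges of one simplex with at most four elements.
\end{Lem}

\textit{Proof}. The negative of an edge is an edge, so we may change the signs of $\al$ and $\gamma$ to make $(\al, \be)$ and $(\be, \gamma)$ positive. By (\ref{eqn-roots}), roots with pairwise positive inner products, distinct or not, form a simplex together with $0$. If $(\al, \gamma) > 0$, take $\{0, \al, \be, \gamma\}$. If not, then $\gamma \neq \be$, so $\be - \gamma$ is a root. It satisfies $(\be - \gamma, \be) = 1$ and $(\be - \gamma, \al) > 0$, and we take $\{0, \al, \be, \be - \gamma\}$. \qed

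\medskip

\textit{Proof of Theorem \ref{thm-main}}. The bracket is $\Lambda$-graded, with $\frakt$ in degree zero, and $h \in \frakt$ acts in degree $\lam$ by the scalar $h(\lam)$. Hence $\mathrm{ad}\, h$ is a derivation, and it is enough to prove the Jacobi identity for root vectors $x \in A_\al$, $y \in A_\be$, $z \in A_\gamma$.

Among $(\al, \be)$, $(\be, \gamma)$, $(\gamma, \al)$, either two are nonzero or two are zero. In the first case, Lemmas \ref{lem-simplex} and \ref{lem-matrix} place $x, y, z$ in a homomorphic image of some $\fraksl_n(k)$, where the identity holds. In the second, one of the roots, say $\gamma$, is orthogonal to the other two. Then $z$ has zero bracket with $x$, $y$ and $[x, y]$, and every term of the identity vanishes. So $\frakh$ is a Lie algebra.

As $k$ has characteristic zero, distinct elements of $\Lambda$ give distinct linear forms on $\frakt$. Thus $\frakh = \frakt \oplus \bigoplus A_\al$ is the weight decomposition, and $\frakt$ is a split Cartan subalgebra with roots $\Phi$. For a root $\al$ and nonzero $x \in A_\al$ we have
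\begin{equation}\label{eqn-sl2}
[x, x^{-1}] = \al^\vee, \qquad [\al^\vee, x] = 2x.
\end{equation}
An abelian ideal is stable under $\frakt$, so it is the sum of its intersections with the weight spaces. By (\ref{eqn-sl2}) it contains no $A_\al$, so it lies in $\frakt$. If $h$ belongs to it, then so does $[h, A_\al] = h(\al)A_\al$. Hence $h(\al) = 0$ for all roots $\al$, and $h = 0$. Therefore $\frakh$ is semisimple. Finally, (\ref{eqn-sl2}) shows that $\al^\vee$ is the coroot of $\al$. So the Cartan integers are the numbers $(\al, \be)$, and the root lattice is $\Lambda$ with its given form. \qed

\begin{remark}
The proof of the Lie algebra axioms works over any commutative ring $R$, with $\Lambda \otimes R$ in place of $\frakt$. It needs only an associative $\Lambda$-graded $R$-algebra $A$ with $A_0 = R$, in which every $A_\lam$ contains a unit and $A_\al$ anticommutes with $A_\be$ whenever $\al, \be, \al + \be \in \Phi$. It therefore also covers the brackets of \cite{FLM}, \cite{Kac} and \cite{Lurie}, however the cocycle is normalized.
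\end{remark}

\subsection{Lifting the automorphism}\label{section-lift}

Let $w$ act on $\wt\Lambda \subset \Lambda \times \Heis$ by $w(\lam, \eta) = (w\lam, \eta)$. This is a group automorphism of order $d$ that fixes $\zeta$. Define a linear map $\wt w: \frakh \to \frakh$ by $\lam^\vee \mapsto (w\lam)^\vee$ and $X_{\wt\al} \mapsto X_{w\wt\al}$.

\begin{Prop}[{\cite[Proposition 2.4]{Romano}}]\label{prop-lift}
The map $\wt w$ is an automorphism of order $d$ of the Lie algebra $\frakh$.
\end{Prop}

\textit{Proof}. By (I2), $X_{\wt\al} \mapsto X_{w\wt\al}$ is an automorphism of the algebra $A$, and it carries $A_\lam$ to $A_{w\lam}$. The bracket is defined in terms of the graded algebra $A$ and the form on $\Lambda$, so $\wt w$ preserves it. We have $\wt w^d = 1$, and $\wt w$ has order $d$ already on $\frakt$. \qed

\medskip

The eigenspaces $\frakh_j = \ker(\wt w - \zeta^j)$ now form the required $\ZZ/d\ZZ$-grading of $\frakh$. This completes the proof of the main result.

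\section{Bilinear pairings and partial fractions}\label{section-pairings}

Lepowsky's pairings \cite[\S 4]{Lepowsky} on $\Lambda$ are
\begin{equation*}
\la \al, \be \ra_w = \prod_{j = 1}^{d - 1} \zeta^{j(w^j\al, \be)}, \qquad
\varep_w(\al, \be) = \prod_{j = 1}^{d - 1} (1 - \zeta^{-j})^{(w^j\al, \be)}.
\end{equation*}
Ellipticity means that $1 - w$ is injective, so $1 + w + \dots + w^{d-1} = 0$. Replacing $j$ by $d - j$ in the product for $\varep_w(\be, \al)$ and using $1 - \zeta^j = -\zeta^j(1 - \zeta^{-j})$, we find, as in \cite[Section 3.3]{Romano}, that
\begin{equation}\label{eqn-swap}
\varep_w(\be, \al) = (-1)^{(\al, \be)} \la \al, \be \ra_w\, \varep_w(\al, \be).
\end{equation}

From now on we work in the setting of \cite[Section 3]{Romano}: the commutator pairing of $\Heis$ is $\la \cdot, \cdot \ra_w$, and $\varep = \varep_w$. This is an input datum, since (\ref{eqn-swap}) gives (I1), and (I2) is immediate. For roots $\al, \be$, write
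\begin{equation*}
I(\al, \be) = \{j \in \ZZ/d\ZZ \mid (w^j\al, \be) = -1\}.
\end{equation*}
The next result is \cite[Proposition 4.1]{Romano} with the restriction on $\al$ and $\be$ removed. Romano averages the polynomial $(1 - T^d)F(T)$, for the function $F$ below, over the $d$th roots of unity. The cancellation at the end of our proof is taken from her proof of \cite[Theorem 4.4]{Romano}.

\begin{Prop}\label{prop-sum}
For all roots $\al$ and $\be$,
\begin{equation}\label{eqn-sum}
\sum_{j \in I(\al, \be)} \varep_w(w^j\al, \be) = 1 - \la \be, \al \ra_w.
\end{equation}
\end{Prop}

\textit{Proof}. Consider the rational function
\begin{equation*}
F(T) = \prod_{j = 0}^{d - 1} (1 - \zeta^{-j}T)^{(w^j\al, \be)}.
\end{equation*}
The exponents sum to zero, so $F(\infty) = \la \al, \be \ra_w^{-1} = \la \be, \al \ra_w$. Suppose that no exponent is $-2$. Then the poles of $F$ are simple and lie at the points $\zeta^j$ with $j \in I(\al, \be)$. At such a point, $(1 - \zeta^{-j}T)F(T)$ takes the value $\varep_w(w^j\al, \be)$. The partial fraction expansion of $F$ is therefore
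\begin{equation*}
F(T) = \la \be, \al \ra_w + \sum_{j \in I(\al, \be)} \frac{\varep_w(w^j\al, \be)}{1 - \zeta^{-j}T},
\end{equation*}
and setting $T = 0$ gives (\ref{eqn-sum}).

Otherwise $\be = -w^i\al$ for some $i$. Neither side of (\ref{eqn-sum}) changes when $\al$ is replaced by $w^i\al$, so assume $\be = -\al$. The right side is then zero. The map $j \mapsto -j$ permutes $I(\al, -\al)$, and it negates the summands: by (I2), bilinearity and (I1),
\begin{equation*}
\varep_w(w^{-j}\al, -\al) = \varep_w(-\al, w^j\al) = -\varep_w(w^j\al, -\al),
\end{equation*}
since $\la w^j\al, -\al \ra_w = \la \al, -\al \ra_w = 1$. So the left side is zero as well. \qed

\section{Representations of the fixed-point subalgebra}\label{section-reps}

Keep the input datum of Section \ref{section-pairings}. Let $\frakg = \frakh^{\wt w}$ and $N = 1 + \wt w + \dots + \wt w^{d - 1}$. Then $\frakg = N\frakh$ and $N\frakt = 0$, so $\frakg$ is spanned by the elements $Z_{\wt\al} = NX_{\wt\al}$ with $\al \in \Phi$. Write $\pi: \wt\Lambda \to \Heis$ for the projection.

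\begin{theorem}[{\cite[Theorem 4.4]{Romano}}]\label{thm-reps}
Let $(\rho, V)$ be a representation of $\Heis$ over an extension field of $k$ in which $\zeta \in \Heis$ acts as the scalar $\zeta$. Then $Z_{\wt\al} \mapsto \rho(\pi\wt\al)$ defines a homomorphism of Lie algebras $\wt\rho: \frakg \to \frakgl(V)$.
\end{theorem}

\textit{Proof}. Define a linear map $r: \frakh \to \frakgl(V)$ by $r(\frakt) = 0$ and $r(X_{\wt\al}) = \rho(\pi\wt\al)$, and put $\wt\rho = \frac{1}{d}\, r|_{\frakg}$. Since $r\wt w = r$, we have $\wt\rho N = r$. In particular, $\wt\rho$ takes the stated values. As $\wt w$ fixes $Z_{\wt\al}$, we have $[Z_{\wt\al}, Z_{\wt\be}] = N[Z_{\wt\al}, X_{\wt\be}]$. Hence, by Proposition \ref{prop-sum},
\begin{align*}
\wt\rho([Z_{\wt\al}, Z_{\wt\be}])
&= \sum_{j = 0}^{d - 1} r([X_{w^j\wt\al}, X_{\wt\be}])
= \sum_{j \in I(\al, \be)} \varep_w(w^j\al, \be)\, \rho(\pi\wt\al)\rho(\pi\wt\be)\\
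&= (1 - \la \be, \al \ra_w)\, \rho(\pi\wt\al)\rho(\pi\wt\be).
\end{align*}
Because $\wt\be\wt\al = \la \be, \al \ra_w \wt\al\wt\be$, this is the commutator of $\rho(\pi\wt\al)$ and $\rho(\pi\wt\be)$. \qed

\begin{remark}
The hypothesis that $\Heis$ has commutator pairing $\la \cdot, \cdot \ra_w$ is stated in \cite[Section 1.1]{Romano}, but is not repeated in \cite[Section 4]{Romano}. For reducible $\Phi$ it cannot be dropped. Indeed, take $\Lambda = A_1 \oplus A_1$, $w = -1$, and $\Heis$ dihedral of order $8$ with its two-dimensional irreducible representation. Then $\frakg$ is abelian, while the operators $\rho(\pi\wt\al)$ do not all commute.

For irreducible $\Phi$ the hypothesis holds for every input datum with $\varep = \varep_w$. To see this, note that by (I1) and (\ref{eqn-swap}) the pairings $\la \cdot, \cdot \ra$ and $\la \cdot, \cdot \ra_w$ agree on non-orthogonal pairs of roots. Fix a root $\al$, and let $M$ be the subgroup generated by the roots $\be$ with $(\al, \be) \neq 0$. If a root $\gamma$ is orthogonal to $\al$ but not to one such $\be$, then one of $\be \pm \gamma$ is another such root, so $\gamma \in M$. Thus every root lies in $M$ or is orthogonal to $M$. Irreducibility gives $M = \Lambda$, so the two pairings are equal.
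\end{remark}

\end{document}
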